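\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title{Personal Email Networks Under Attack:\\ A Sharp Threshold for Trustworthy Whitelists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\small
A whitelist can be read off the network of email headers without any training, but the clustering test originally proposed for this purpose fails once spammers forge links. We give a replacement with worst-case guarantees. Suppose that the trusted network has $M/2$ edges, bounded degree, and mixing time $O(\ln M)$, and that spammers attach an arbitrary network to it by $g$ edges. Earlier methods for fast-mixing networks admit $O(\ln M)$ spam addresses per edge, and the known lower bound is a constant. We show that the right answer depends on how much of the trusted network is to be whitelisted. Let $\phi$ be the ratio of the least possible mixing time to the actual one. Any fraction below $\phi$ can be whitelisted in polynomial time while admitting only $O(\ln(g+1))$ spam addresses per edge. For any fraction above $\phi$, every algorithm admits $\Omega(\ln M)$ per edge. The threshold is exact in the limit of accurate mixing, and the order $\ln g$ cannot be improved under the assumption of logarithmic mixing time. All results are proved; no experiments are reported.
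\end{abstract}

\maketitle

\section{Introduction}

Spam is cheap to send, and a fresh sender address costs almost nothing. A filter meant for wide use should therefore rarely err, should ask nothing of its user, and should keep working after spammers have learned how it works.

Boykin and Roychowdhury \cite{br} showed that the first two demands can be met using only message headers. They formed a network of addresses, whitelisted its highly clustered components, blacklisted the large unclustered ones, and left the rest on a greylist. On two mailboxes this classified 53\% of the messages without error. The third demand is not met. A spammer who links his own addresses into a large clique creates a component with clustering coefficient 1, and all of it is whitelisted. Alvisi et al.\ \cite{alvisi} discuss the ease of forging clustering.

Later work on fake identities, or Sybil attacks \cite{douceur}, relies on something harder to forge, namely the \emph{attack edges} between fake and trusted nodes \cite{sybilguard,yu}. If a trusted network of volume $M$ mixes in $O(\ln M)$ steps, SybilLimit admits $O(\ln M)$ fake nodes per attack edge, against a constant lower bound \cite{sybillimit}. The guarantees of SybilRank \cite{sybilrank} and of personalized PageRank \cite{alvisi} also lose a factor of the mixing time. Gatekeeper \cite{gatekeeper} admits $O(\ln g)$ nodes per edge for $g$ attack edges, but its analysis is for random expanders. Real social networks are not expanders: they have a well-connected core with many loosely attached ``whiskers'' \cite{leskovec,mohaisen}. As far as we know, mixing time alone has not been shown to give any bound below $\ln M$ per edge, nor to force any bound that grows.

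We show that both happen, on the two sides of a threshold. Our test asks whether a random walk from an address spreads out at a steady exponential rate. A walk that spreads in this way is unlikely to find one of $g$ exits after time $O(\ln g)$. If it leaves the spammers' network at all, it must leave early, and only $O(g\ln g)$ addresses can offer an early exit. Conversely, a network that mixes quickly must contain many addresses that pass the test, and we determine how many.

Section \ref{sec:model} describes the model and states the result. In Section \ref{sec:white} we find the trusted addresses that pass the test, and in Section \ref{sec:black} we bound the spam addresses that do. Section \ref{sec:grey} combines the two bounds and treats unbounded degrees. Section \ref{sec:lower} shows that no algorithm does better, and Section \ref{sec:use} discusses the use of the lists.

\section{Personal Email Networks Under Attack \label{sec:model}}

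As in \cite{br}, the nodes of the network are addresses, and a sender is joined to each recipient of a message. Our results hold for any rule that produces a simple undirected graph. Let $H$ be the connected network of trusted addresses, with degrees $d_H$. Put $M=\sum_v d_H(v)$ and $\pi=d_H/M$.

The spammer \emph{captures} a set $K$ of trusted addresses and creates any number of new ones. Let $S$ consist of $K$ and the new addresses. He adds any edges he likes inside $S$, together with $j$ attack edges from $S$ to the other trusted addresses. The \emph{cost} of the attack is
\[
g=j+\sum_{v\in K}d_H(v),
\]
so at most $g$ edges leave $S$. The case $K=\emptyset$ is the usual Sybil model. The case $j=0$ covers the attack anticipated in \cite{br}, in which the spammer learns the addresses of some friends and names them in as many headers as he likes. Budgets on nodes also appear in \cite{ssy}, which assumes a latent geometry, and in \cite{bressan}, which uses label queries and allows a number of errors proportional to the size of the network.

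Call the resulting network $G$, with degrees $d$, and set isolated addresses aside. The volume $\vol(A)=\sum_{v\in A}d(v)$ is then at least the number of addresses in $A$. An algorithm receives $G$ and one trusted \emph{seed} $s$, such as an address from the user's sent folder. It outputs a whitelist $W$. Its \emph{coverage} is $\pi(W)$ and its \emph{leak} is $\vol(W\cap S)$.

All walks are lazy: they stay put with probability $1/2$ and otherwise move to a random neighbor. We write $P$ and $P_H$ for the walks on $G$ and $H$. The mixing time $\tmix(\epsilon)$ is the first time at which the walk on $H$ is within total variation distance $\epsilon$ of $\pi$ from every start. Standard facts about mixing times, spectral gaps and resistances are taken from \cite{lp}. For maximum degree $\Delta\ge3$, put
\[
\beta=\frac{\Delta-2}{2\Delta},\qquad h=\beta\ln(\Delta-1).
\]
A $\Delta$-regular graph needs $(1-o(1))\ln M/h$ steps to mix, and Ramanujan graphs attain this \cite{lubetzky}. We therefore let ${\cal H}(\Delta,\phi,\epsilon)$ be the class of networks with maximum degree at most $\Delta$ and
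\[
\tmix(\epsilon)\le\frac{\ln M}{\phi h}.
\]

\begin{theorem}\label{thm}
Fix $\Delta\ge3$, $0<\phi<1$, $0<\epsilon\le1/4$ and $0<f\le1$. Consider trusted networks in ${\cal H}(\Delta,\phi,\epsilon)$, with $M\to\infty$, and attacks of cost at most $g=o(M/\ln M)$.

(a) If $f<(1-\epsilon)\phi$, there is a deterministic polynomial-time algorithm, given the bound on the mixing time but not $g$, with the following property. For every network, every attack, and all seeds outside a set of $\pi$-measure $o(1)$, the coverage is at least $f$ and the leak is $O(g\ln(g+1))$. The algorithm also outputs a blacklist of $\pi$-measure $o(1)$, which contains all of $S$ except for volume $O(g\ln M)$.

(b) If $f>\phi$, every algorithm with coverage at least $f$ has leak $\Omega(g\ln M)$ on some instance, already for $g=1$.

(c) If $\Delta\ge7$ and $\phi\le\phi_0(\Delta,\epsilon)$, every algorithm with coverage at least $f$ has leak $\Omega(g\ln g)$ on some instance, for $g_0\le g=O(M^{1/3})$. Here $\phi_0>0$ and $g_0$ are constants.
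\end{theorem}

In (b) and (c) the seed is drawn from $\pi$, and coverage and leak are expectations. The algorithm may be randomized, may take unlimited time, and may know $M$ and $g$. The bounds persist if the leak is ignored for any set of seeds of measure $o(1)$, and they hold for the number of addresses as well as for their volume. The instances exist at every scale: for each large $m$ we construct them with $M=\Theta(m)$. The complement of the blacklist in (a) shows that (b) is tight. Table \ref{tab} compares these bounds with earlier ones.

\begin{table}[h]
\begin{tabular}{l|l|l|l}
Method & Trusted network & Coverage & Leak$/g$\\
\hline
SybilLimit \cite{sybillimit} & fast mixing & near 1 & $O(\ln M)$\\
Gatekeeper \cite{gatekeeper} & random expander & near 1 & $O(\ln g)$\\
Thm.~\ref{thm}(a) & ${\cal H}(\Delta,\phi,\epsilon)$ & $<(1-\epsilon)\phi$ & $O(\ln g)$\\
Thm.~\ref{thm}(a,b) & ${\cal H}(\Delta,\phi,\epsilon)$ & $>\phi$ & $\Theta(\ln M)$\\
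Cor.~\ref{cor:gap} & any expander & $1-o(1)$ & $O(\ln g)$
\end{tabular}
\caption{Guarantees for $g\ge2$. The first two methods are decentralized and count nodes. Ours is centralized and counts volume.}
\label{tab}
\end{table}

\section{Spreading Walks and Whitelists \label{sec:white}}

Fix a rate $\theta>0$, a block length $B$, and a horizon $T$ that is a positive multiple of $B$. Call a path $(x_0,\dots,x_T)$ in $H$ \emph{spreading} if
\begin{equation}\label{eq:spread}
P_H^t(x_0,x_t)\le d_H(x_t)\,e^{-\theta t}\quad(t=B,2B,\dots,T).
\end{equation}
Let $F(v)$ be the probability that the walk on $H$ from $v$ is spreading, and let $F=\sum_v\pi(v)F(v)$.

Why should $F$ be large? In order to mix, the walk has to acquire about $\ln M$ units of entropy. It acquires almost none along stretches that violate (\ref{eq:spread}), and at most about $h$ per step elsewhere. The next lemma makes this precise. It uses the subadditive information of Kaimanovich and Vershik \cite{kv}, and it cuts up the path as in the lemmas of Pliss \cite{pliss} and of Karlsson and Margulis \cite{km}.

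\begin{lemma}\label{lem:entropy}
Let $H$ be any connected graph, and let $w'\ge\max\{\tmix(\epsilon),T\}$ be a multiple of $B$. Let $(X_t)$ be the stationary walk on $H$, let $I=-\ln P_H^B(X_0,X_B)$, and let ${\cal S}$ be the event that $(X_0,\dots,X_T)$ is spreading. Then
\begin{multline*}
(1-\epsilon)\ln M-1-\E\ln d_H(X_0)\\
\le\theta w'+\frac{w'}{B}\,\E[I1_{\cal S}]+\frac TB\,\E I .
\end{multline*}
\end{lemma}

\begin{proof}
Put $I(r,t)=-\ln P_H^{t-r}(X_r,X_t)\ge0$. We bound $\E I(0,w')$ from both sides.

Fix a start $v$ and let $p=P_H^{w'}(v,\cdot)$. We have $p/\pi\le M$ and $\pi\ln(p/\pi)\le p-\pi$. Hence
\[
\sum_u p\ln\frac p\pi\le\sum_{u:\,p>\pi}(p-\pi)(\ln M+1)\le\epsilon\ln M+1 .
\]
Since $\E[-\ln\pi(X_{w'})]=\ln M-\E\ln d_H(X_0)$, the left side of the lemma is at most $\E I(0,w')$.

The Chapman--Kolmogorov equation gives $I(r,t)\le I(r,r')+I(r',t)$ for $r\le r'\le t$. Cut $[0,w']$ into intervals as follows, starting at $r=0$. Suppose $r\le w'-T$ and $(X_r,\dots,X_{r+T})$ is not spreading. Then we advance to $r+t$, where $t$ is the first time at which (\ref{eq:spread}) fails, and this interval has $I(r,r+t)<\theta t$. In all other cases we advance to $r+B$.

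The process ends exactly at $w'$. Intervals of the first kind contribute at most $\theta w'$ in total. An interval of the second kind either starts a spreading path or is one of the last $T/B$ blocks. Summing over all such blocks and using stationarity gives the right side.
\end{proof}

\begin{lemma}\label{lem:block}
If $H$ has maximum degree at most $\Delta$, then $\E(I-hB)^+\le60h\sqrt B$.
\end{lemma}

\begin{proof}
Fix $X_0=v$, and let $R_t$ be the distance from $v$ to $X_t$. Every node other than $v$ has a neighbor closer to $v$. So while $R_{t-1}>0$, we can couple $R_t-R_{t-1}\le\xi_t$, where the $\xi_t$ are independent and equal $-1,0,1$ with probabilities $\frac1{2\Delta},\frac12,\frac{\Delta-1}{2\Delta}$. Their mean is $\beta$. Considering the last visit to $v$, we get
\[
R_B-\beta B\le1+\max_{1\le i\le B}\Big|\sum_{t=i}^B(\xi_t-\beta)\Big| .
\]
Doob's inequality gives $\E(R_B-\beta B)^+\le1+2\sqrt B$.

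At most $2(\Delta-1)^r$ nodes lie at distance $r$ from $v$. Give each such node the weight $\omega=[2(B+1)(\Delta-1)^r]^{-1}$, for $0\le r\le B$. The weights sum to at most 1, so the ratio $\omega(X_B)/P_H^B(v,X_B)$ has mean at most 1. Now
\[
I=R_B\ln(\Delta-1)+\ln(2B+2)+\ln\frac{\omega(X_B)}{P_H^B(v,X_B)},
\]
and $(\ln x)^+\le x$. Therefore
\[
\E(I-hB)^+\le(1+2\sqrt B)\ln\Delta+\ln(2B+2)+1 .
\]
This is at most $6\sqrt B\ln\Delta$, and $\ln\Delta\le10h$.
\end{proof}

For maximum degree $\Delta$, the two lemmas give
\begin{equation}\label{eq:F}
F\ge\frac{(1-\epsilon)\ln M-1-\ln\Delta}{hw'}-\frac\theta h-\frac T{w'}-\frac{120}{\sqrt B}.
\end{equation}

The algorithm cannot check (\ref{eq:spread}), because it does not know $H$. Instead it runs a \emph{capped diffusion} on $G$. Let $\mu_0$ be a unit mass at $v$, and for $1\le t\le T$ put
\begin{equation}\label{eq:cap}
\mu_t(u)=\min\{(\mu_{t-1}P)(u),\,c_t\,d(u)\},
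\end{equation}
where $c_t=e^{-\theta(t-B)}$. The \emph{score} of $v$ is the surviving mass $q(v)=\sum_u\mu_T(u)$. Capacity limits on a diffusion have been used for local clustering \cite{crd}. Here the limits tighten with time, and the excess is discarded.

Fix a walk length $N\ge\max\{T,2\}$. For trusted $v$, let $a(v)$ be the probability that the walk on $G$ from $v$ visits $S$ by time $N$.

\begin{lemma}\label{lem:honest}
We have $\sum_v\pi(v)a(v)\le Ng/M$. For each trusted $v$,
\begin{gather*}
\|P^N(v,\cdot)-P_H^N(v,\cdot)\|_{\rm TV}\le a(v),\\
q(v)\ge F(v)-a(v).
\end{gather*}
\end{lemma}

\begin{proof}
A path that avoids $S$ uses only edges of $H$, and $d\ge d_H$ along it. It is therefore no more likely in $G$ than in $H$. These paths have total probability $1-a(v)$ in $G$, so the laws of the first $N$ steps of the two walks are within distance $a(v)$.

Start the walk on $G$ from $\pi$. It begins in $S$ with probability at most $g/M$. At any later time, it has avoided $S$ and is at $u$ with probability at most $\pi(u)$. So each step enters $S$ for the first time with probability at most $g/(2M)$. This proves the bound on the average of $a$.

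Let $\nu_t(u)$ be the probability that the walk on $G$ from $v$ is at $u$ at time $t$, has avoided $S$, and has satisfied (\ref{eq:spread}) so far. Then $\nu_t\le\nu_{t-1}P$. If $t'$ is the last multiple of $B$ not exceeding $t$, then $\nu_{t'}\le e^{-\theta t'}d$. Since $dP=d$, it follows that $\nu_t\le e^{-\theta t'}d\le c_td$. By induction $\nu_t\le\mu_t$. The total mass of $\nu_T$ is at least $F(v)-a(v)$.
\end{proof}

\section{Blacklists and the escape from spam components \label{sec:black}}

A high score is not enough, since the spammer can build a huge expander of his own. We also require that the walk end up where the seed's walk does. Fix $0<\delta\le1/10$. The algorithm sorts each address $v$ as follows.
\begin{itemize}
\item If $\|P^N(v,\cdot)-P^N(s,\cdot)\|_{\rm TV}>3\delta$, then $v$ goes on the {\bf blacklist}.
\item Otherwise, if $q(v)\ge6\delta$, it goes on the {\bf whitelist} $W$.
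\item Otherwise it goes on the {\bf greylist}.
\end{itemize}
The first test is the familiar idea behind random-walk defenses \cite{sybilguard,sybillimit}, and it loses a factor $N$. The second test removes that factor.

Call the seed \emph{safe} if $a(s)\le\delta$. By Lemma \ref{lem:honest}, the unsafe seeds have $\pi$-measure at most $Ng/(\delta M)$. The next result assumes nothing about $H$.

\begin{proposition}\label{prop:leak}
Suppose that the seed is safe.

(i) The addresses of $S$ that are not blacklisted have volume at most $gN$.

(ii) If $g\ge1$ and $gNe^{-\theta(T-B)}\le\delta$, then the leak is at most $gL/(2\delta)$, where
\[
L=B+\left\lceil\frac1\theta\ln\frac{g}{\delta(1-e^{-\theta})}\right\rceil .
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the first time that the walk is outside $S$. The measure $d$ is stationary, and it sends mass $1/2$ along each edge in each direction per step. Hence
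\begin{equation}\label{eq:early}
\sum_{v\in S}d(v)\Pr\nolimits_v(\tau\le t)\le gt/2 .
\end{equation}
If $v\in S$ is not blacklisted, then
\begin{equation}\label{eq:never}
\Pr\nolimits_v(\tau>N)\le P^N(v,S)\le P^N(s,S)+3\delta\le4\delta .
\end{equation}
Thus $\Pr_v(\tau\le N)\ge1/2$, and (\ref{eq:early}) gives (i).

For (ii), view (\ref{eq:cap}) as a walk that may be killed. On arriving at $u$ at a time $1\le t\le T$, it survives with probability $\mu_t(u)/(\mu_{t-1}P)(u)$. After time $T$ it is never killed, so its probability of surviving forever is $q(v)$.

The walk is alive and at $u$ at time $t\ge1$ with probability at most $c_{\min(t,T)}d(u)$. For $t>T$ this follows from $dP=d$. It is therefore alive at time $t$ and crosses a given edge out of $S$ in the next step with probability at most $c_{\min(t,T)}/2$. There are at most $g$ such edges, so
\begin{multline*}
\Pr\nolimits_v(\text{survives},\ L<\tau\le N)\\
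\le\frac g2\left[\frac{e^{-\theta(L-B)}}{1-e^{-\theta}}+Ne^{-\theta(T-B)}\right]\le\delta .
\end{multline*}
With (\ref{eq:never}), every $v\in W\cap S$ satisfies
\[
6\delta\le q(v)\le\Pr\nolimits_v(\tau\le L)+\delta+4\delta .
\]
So $\Pr_v(\tau\le L)\ge\delta$, and (\ref{eq:early}) gives (ii).
\end{proof}

The length $L$ appears only in the proof, which is why the algorithm need not know $g$. Now suppose that $\theta$, $\delta$ and $B$ are constants, and that $T$ and $N$ are $\Theta(\ln M)$. If the condition in (ii) holds, then $L=O(\ln(g+1))$. If $g\ge1$ and it fails, then $\ln g=\Omega(\ln M)$, and we use (i). Part (i) also covers $g=0$. In every case
\begin{equation}\label{eq:leak}
\vol(W\cap S)=O(g\ln(g+1)).
\end{equation}

\section{Greylists: The guarantees of the algorithm \label{sec:grey}}

It remains to see where the trusted addresses go. Take $N\ge\tmix(\delta/2)$ and a safe seed. If $a(v)\le\delta$, then Lemma \ref{lem:honest} puts both $P^N(v,\cdot)$ and $P^N(s,\cdot)$ within $3\delta/2$ of $\pi$. So $v$ is not blacklisted. If in addition $F(v)\ge7\delta$, then $q(v)\ge6\delta$ and $v$ is whitelisted. The set where $F(v)\ge7\delta$ has measure at least $F-7\delta$. Therefore
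\begin{align}
\pi(\text{blacklist})&\le Ng/(\delta M),\label{eq:bl}\\
\pi(W)&\ge F-7\delta-Ng/(\delta M).\label{eq:wl}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm}(a)]
Let $\eta=[(1-\epsilon)\phi-f]/11$ and $w=\lceil\ln M/(\phi h)\rceil$. Choose
\begin{gather*}
\delta=\eta,\qquad\theta=\eta h,\qquad B=\lceil(120/\eta)^2\rceil,\\
T=B\lfloor\eta w/B\rfloor,\qquad N=w\lceil\log_2(2/\delta)\rceil .
\end{gather*}
After $iw$ steps the walk on $H$ is within $2^{-i}$ of $\pi$, so $N\ge\tmix(\delta/2)$. With $w'=B\lceil w/B\rceil$, inequality (\ref{eq:F}) gives $F\ge(1-\epsilon)\phi-3\eta-o(1)$. Since $Ng=o(M)$, all but $o(1)$ of the seeds are safe, and (\ref{eq:wl}) gives coverage at least $f+\eta-o(1)$. The leak is bounded by (\ref{eq:leak}). The claims about the blacklist follow from (\ref{eq:bl}) and Proposition \ref{prop:leak}(i). Each address is classified with $O(N|E(G)|)$ arithmetic operations.
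\end{proof}

When $g=0$, every address of $S$ is blacklisted and no trusted address is, whatever the spammer builds among his own addresses. The absence of errors observed in \cite{br} is then guaranteed.

The same algorithm works in two settings with unbounded degrees. In both we assume $g=o(M/\ln M)$ and a safe seed.

\begin{corollary}\label{cor:gap}
If $P_H$ has spectral gap at least a constant $\gamma>0$, the algorithm achieves coverage $1-o(1)$ with leak $O(g\ln(g+1))$.
\end{corollary}

\begin{proof}
The spectral decomposition gives $P_H^t(v,u)/d_H(u)\le1/M+e^{-\gamma t}$. Take $\theta=\gamma/2$, $B=\lceil(\ln2)/\theta\rceil$ and $T=B\lfloor\ln(M/2)/(\theta B)\rfloor$. For $B\le t\le T$, each of the two terms is at most $e^{-\theta t}/2$, so $F(v)=1$ for all $v$. With $\delta=1/10$ and $N=\lceil(2/\gamma)\ln M\rceil$, every $v$ with $a(v)\le\delta$ is whitelisted, and (\ref{eq:leak}) applies.
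\end{proof}

Some authors, including those of SybilLimit, define fast mixing by asking for distance of order $1/M$ after $O(\ln M)$ steps. This forces a constant spectral gap. Under that narrower assumption, Corollary \ref{cor:gap} replaces their $\ln M$ by $\ln(g+1)$ at full coverage. Our lower bounds do not apply to that class, and we do not claim that the corollary is optimal.

\begin{corollary}\label{cor:tail}
Suppose that $\tmix(1/4)\le c\ln M$ and $\sum_v\pi(v)[\ln2d_H(v)]^2\le b^2$, for constants $b,c\ge1$. Then the algorithm achieves coverage at least $1/(40b^2c^2)$ for large $M$, with leak $O(g\ln(g+1))$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:entropy} with $B=1$, $\theta=1/(4c)$, $T=\lfloor\ln M/(4b)\rfloor$ and $w'=\lceil c\ln M\rceil$. Here $I\le\ln2d_H(X_0)$, so $\E I\le b$ and $\E[I1_{\cal S}]\le b\sqrt F$. The lemma gives $\sqrt F\ge1/(4bc)-o(1)$. Take $\delta=1/(200b^2c^2)$ and $N=w'\lceil\log_2(2/\delta)\rceil$, and apply (\ref{eq:wl}) and (\ref{eq:leak}).
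\end{proof}

The moment condition holds for degree distributions $p_k\propto k^{-\kappa}$ with any fixed $\kappa>2$.

\section{Can any algorithm do better? \label{sec:lower}}

The lower bounds use networks in which a spam component looks exactly like many trusted ones. We need one lemma to exploit this, and one to check that the networks mix quickly enough.

\begin{lemma}\label{lem:sym}
Let $U$ be a set of nodes of $G$ with $\vol(U)\ge(1-f_0-o(1))\vol(G)$. Let $S$ be a random subset of $U$ that contains every node of $U$ with the same probability. Suppose that $\vol(S)=o(\vol(G))$, and that $\vol(S)$ and the number of edges leaving $S$ are not random. If an algorithm has expected coverage at least $f$ on each instance with $H=G-S$, then on one of them its expected leak is at least $(f-f_0-o(1))\vol(S)$. This remains true if a set of seeds of measure $o(1)$ is ignored.
\end{lemma}

\begin{proof}
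All the instances have the same $G$, $M$ and $g$. In each of them $\pi$ is within distance $o(1)$ of $\pi_G=d/\vol(G)$. Draw the seed from $\pi_G$, independently of $S$. Then $W$ is independent of $S$, and $\E\,\pi_G(W)\ge f-o(1)$. Hence
\[
\E\vol(W\cap U)\ge(f-f_0-o(1))\vol(G).
\]
Each node of $U$ lies in $S$ with probability $\vol(S)/\vol(U)\ge\vol(S)/\vol(G)$. This gives the bound on average over $S$. Returning to a seed drawn from $\pi$, and ignoring $o(1)$ of the seeds, changes the expected leak by $o(\vol(S))$.
\end{proof}

The second lemma adapts an argument of Basu, Hermon and Peres \cite{bhp}. It uses Starr's inequality \cite{starr,bhp}: for a reversible chain $P$, the function $\sup_{i\ge0}|P^{2i}\psi|$ has $L^2(\pi)$ norm at most $2\|\psi\|_2$.

\begin{lemma}\label{lem:stop}
Let $P_H$ have spectral gap at least $\gamma$. Suppose that from every start there is a possibly randomized stopping time $\tau$ with $\Pr(\tau>t)\le\epsilon/4$, such that the law of $X_\tau$ is within $\epsilon/4$ of a distribution bounded by $\Lambda\pi$. Then
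\[
\tmix(\epsilon)\le t+\lceil\gamma^{-1}\ln(8\Lambda/\epsilon)\rceil .
\]
\end{lemma}

\begin{proof}
Let $r$ be the last term. For a set $A$, put $\chi=1_A-\pi(A)$ and $\chi^*=\sup_{i\ge r}|P_H^i\chi|\le1$. Starr's inequality, applied to $P_H^r\chi$ and $P_H^{r+1}\chi$, gives $\|\chi^*\|_2\le4e^{-\gamma r}$. By the strong Markov property,
\begin{align*}
|P_H^{t+r}(v,A)-\pi(A)|&\le\Pr(\tau>t)+\E\chi^*(X_\tau)\\
&\le\epsilon/2+4\Lambda e^{-\gamma r}\le\epsilon .\qedhere
\end{align*}
\end{proof}

By Friedman's theorem \cite{friedman}, for every large even order there is a cubic graph whose nontrivial adjacency eigenvalues have modulus at most $2.85=3\cdot0.95$. We call such a graph a \emph{cubic expander}. We also write ${\cal E}(\psi)$ for the sum of $(\psi(u)-\psi(v))^2$ over edges. Recall that $(\psi(u)-\psi(v))^2$ is at most ${\cal E}(\psi)$ times the effective resistance between $u$ and $v$. Resistances are bounded in a graph whose spectral gap is bounded below, and expected hitting times are at most twice the volume times the resistance.

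\subsection{A core with whiskers}

We prove Theorem \ref{thm}(b) with an optimally mixing core that carries whiskers of logarithmic size. Such ``decorated expanders'' are familiar from random graphs \cite{bkw}. The point here is to obtain the exact constant in the mixing time.

Fix $\phi<f_1<f_0<f$ and a small $\zeta>0$. Constants $C$ in this subsection do not depend on $\zeta$ or on the scale $m$. Let $1\le g=o(m/\ln m)$.

A $\Delta$-regular bipartite graph is Ramanujan if, apart from simple eigenvalues $\pm\Delta$, its adjacency eigenvalues have modulus at most $2\sqrt{\Delta-1}$. Every such graph has a two-sheeted cover that is again Ramanujan \cite{mss}. Starting from $K_{\Delta,\Delta}$, we obtain Ramanujan graphs $R_0$ and $R$ such that $R$ covers $R_0$ and their orders $k$ and $n$ satisfy
\[
\zeta\ln m\le k<2\zeta\ln m,\qquad m\le n<2m .
\]

A \emph{whisker} is a cubic expander with one edge subdivided by a new node, its root. Choose its volume to be $\Delta k(1-f_0)/f_0+O(1)$. Fix an edge $e$ of $R_0$. Subdivide $e$ by a midpoint, join the midpoint to the root of a whisker, and call the result $G_0$. Do the same to each of the $n/k$ edges of $R$ above $e$, and call the result $G$. Then $G$ covers $G_0$ and has maximum degree $\Delta$. The nodes of $R$ form the \emph{core}, which has a fraction $f_0+o(1)$ of the volume. A midpoint with its whisker is a \emph{gadget}, and the two core nodes adjacent to it are \emph{special}.

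Let $S$ be the union of $g$ randomly chosen whiskers, and let $H=G-S$. Then $m\le M=O(m)$. We show in three steps that $H\in{\cal H}(\Delta,\phi,\epsilon)$.

\emph{Step 1: The walk watched on the core mixes in $(1+o(1))\ln m/h$ steps.}
Let $\tilde P$ be the chain of successive visits to the core. A walk that enters a gadget leaves by either side with probability $1/2$, independently of the time spent there. So $\tilde P$ does not depend on $S$. It differs from the lazy walk $P_R$ on $R$ only at special nodes, where probability $1/(4\Delta)$ is moved from the subdivided edge to holding. Thus $\tilde P$ is symmetric, and its spectral gap is at least a constant $\gamma_1$, namely half that of $P_R$. Entrywise, $\tilde P\le P_R$ at ordinary nodes and $\tilde P\le\frac76P_R$ at special ones.

Put $t_1=\lceil\ln n/h+(\ln n)^{2/3}\rceil$. We first treat $P_R$, following \cite{lubetzky}. Lift the walk to the $\Delta$-regular tree, and let $r$ be its distance from the start at time $t_1$. This distance dominates a sum of $t_1$ of the variables $\xi_t$ from Lemma \ref{lem:block}. By Chebyshev's inequality, with probability $1-o(1)$,
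\begin{equation}\label{eq:r}
r\ge\frac{\ln n}{\ln(\Delta-1)}+\frac\beta2(\ln n)^{2/3}.
\end{equation}
Given $r$, the position in $R$ is the end of a uniform non-backtracking path of length $r$. On an eigenvector with adjacency eigenvalue $2x\sqrt{\Delta-1}$, the corresponding operator acts by
\[
\frac{(\Delta-1)U_r(x)-U_{r-2}(x)}{\Delta(\Delta-1)^{r/2}},
\]
where $U_r$ is the Chebyshev polynomial of the second kind. For $|x|\le1$ this has modulus at most $(r+1)(\Delta-1)^{-r/2}$. The position is therefore within $\ell^1$ distance $\sqrt n\,(r+1)(\Delta-1)^{-r/2}$ of the uniform distribution on one side of $R$. Under (\ref{eq:r}) this is $o(1)$. Hence $P_R^{t_1}(v,\cdot)\le2/n+\nu_v$, where $\nu_v\ge0$ has total mass $o(1)$, uniformly in $v$.

The chain $\tilde P$ projects to a symmetric chain on $R_0$ with gap at least $\gamma_1$ and two special nodes. So from any start, the expected number of its first $t_1$ steps taken at special nodes is at most $2t_1/k+2/\gamma_1$. This is bounded as $m\to\infty$. Let $J\le\ln\ln n$ tend to infinity so slowly that $(7/6)^J\nu_v$ still has mass $o(1)$.

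With probability $1-o(1)$ at most $J$ steps are special, and such a path is at most $(7/6)^J$ times as likely under $\tilde P$ as under $P_R$. Hence $\tilde P^{t_1}(v,\cdot)$ is the sum of a measure of mass $o(1)$ and a measure bounded by $2(7/6)^J/n$. After $t_2=\lceil\sqrt{\ln n}\,\rceil$ more steps, the latter is within $\ell^1$ distance $2(7/6)^Je^{-\gamma_1t_2}=o(1)$ of a constant. So $\tilde P^{t_1+t_2}(v,\cdot)$ is within $o(1)$ of uniform.

\emph{Step 2: The walk makes enough visits to the core.}
The walk on $G$ projects to the walk on $G_0$. That graph has volume at most $Ck$ and bounded resistances, so its expected hitting times are at most $Ck$. Let $\chi$ be the indicator of its core minus the stationary mean $f_0+o(1)$, and let $\psi$ solve $\psi-P\psi=\chi$ on $G_0$. Optional stopping at the hitting time of $y$ gives $|\psi(x)-\psi(y)|\le Ck$. Hence, for all $x$ and $t$,
\[
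\Big|\E_x\sum_{i<t}\chi(X_i)\Big|=|\psi(x)-P^t\psi(x)|\le Ck .
\]
Since $|\chi|\le1$, the Markov property gives
\[
\E_x\Big(\sum_{i<t}\chi(X_i)\Big)^2\le2\sum_{i<t}\E_x\Big[\chi(X_i)\sum_{i'=i}^{t-1}\chi(X_{i'})\Big]\le2Ckt .
\]
Take $t=\lceil\ln m/(f_1h)\rceil$, so that $t_1+t_2=(f_1+o(1))t$. Let $\tau$ be the time at which the watched chain completes $t_1+t_2$ steps. Since $f_1<f_0$, Chebyshev's inequality gives $\Pr(\tau>t)\le Ck/t\le C'\zeta$ for the walk on $G$.

The same bound holds on $H$. A complete gadget is left with probability at most $1/3$ per step, whereas a bare midpoint is left with probability $1/2$. The two walks can therefore be coupled so that they have the same watched chain and no stay in a gadget is longer on $H$.

\emph{Step 3: The spectral gap of $H$ is at least $1/(Ck)$.}
Let $\psi$ be a function on $H$, with mean $\bar\psi$ on the core. Subdivision at most halves the energy, so the gap of $R$ gives $\sum_{\rm core}(\psi-\bar\psi)^2\le C{\cal E}(\psi)$. If $u$ lies in a gadget and $u_0$ is one of its special nodes, bounded resistance gives
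\[
(\psi(u)-\bar\psi)^2\le C{\cal E}_{\rm gadget}(\psi)+2(\psi(u_0)-\bar\psi)^2 .
\]
Gadgets have volume at most $Ck$, and they share no edges and no special nodes. Summing, we get $\sum_ud_H(u)(\psi(u)-\bar\psi)^2\le Ck\,{\cal E}(\psi)$, as required.

The uniform distribution on the core is at most $(2/f_0)\pi$. For small $\zeta$, Lemma \ref{lem:stop} now gives
\[
\tmix(\epsilon)\le\Big(\frac1{f_1h}+C\zeta\Big)\ln m\le\frac{\ln M}{\phi h}.
\]
Apply Lemma \ref{lem:sym} with $U$ the union of all whiskers. Exactly $g$ edges leave $S$, and $\vol(S)=\Theta(g\ln m)$. Since $f>f_0$, this proves Theorem \ref{thm}(b). \qed

\subsection{A network of small communities}

For Theorem \ref{thm}(c) we need a fast-mixing network made entirely of communities of volume $\Theta(g\ln g)$, each with at most $g$ outgoing edges. A walk will spend about $\ln g$ steps in a community, but it will gain about $\ln g$ entropy on leaving. We use a variant of the replacement product, with the zig-zag estimate of Reingold, Vadhan and Wigderson \cite{rvw}.

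Let $g_0\le g=O(m^{1/3})$. Let $D$ be the largest even integer not exceeding $g$, and let $\rho$ be the least even integer above $100\ln D$. Take a simple $D$-regular graph $\Gamma$ on $k=\lceil m/(D\rho)\rceil$ nodes whose nontrivial adjacency eigenvalues have modulus at most $\alpha\sqrt D$. For an absolute constant $\alpha$, such graphs exist whenever $D\le k^{2/3}$ and $k$ is large \cite[Theorem 1.1]{cgj}. Number the edges at each node $x$ of $\Gamma$ by $z=1,\dots,D$. Let $\Sigma$ be the involution on pairs $(x,z)$ that exchanges the two ends of each edge.

Let $Z$ be a cubic expander on $\{1,\dots,D\}$. Let $Y$ be a cubic expander on $\rho$ nodes, with a marked node $y_0$. The nodes of $G$ are the triples $(x,z,y)$. Two triples are adjacent if they differ by an edge of $Z$ in the coordinate $z$, or by an edge of $Y$ in the coordinate $y$. In addition, $(x,z,y_0)$ is joined to $(\Sigma(x,z),y_0)$. All degrees are 6 or 7. The triples with a given $x$ form a \emph{community}, which has volume $D(6\rho+1)$ and $D$ outgoing edges.

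Let $S$ be a random community and $H=G-S$, so that $m\le M=O(m)$. Redefine $\Sigma$ to fix the pairs whose partners were deleted. We first study the walk $Q$ on $H$ that follows each incident edge with probability $1/14$. At each step it receives an independent instruction:
\begin{itemize}
\item move $y$ to a random neighbor, with probability $3/14$;
\item move $z$ to a random neighbor, with probability $3/14$;
\item \emph{swap}, that is, apply $\Sigma$ if $y=y_0$, with probability $1/14$;
\item otherwise do nothing.
\end{itemize}
A swap made at $y=y_0$ is \emph{active}. The coordinate $y$ is itself a Markov chain, with gap bounded below and expected hitting times at most $C_1\rho$, for a constant $C_1\ge1$.

Divide time into windows, each made of three parts of length $\ell=\lceil2C_1\rho\rceil+1$. Call a window \emph{good} if it contains exactly one active swap, with at least $10\ln D$ moves of $z$ before it and at least as many after it.

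\emph{Each window is good with probability at least a constant $p>0$, whatever the past.}
Let $V$ count the steps of the window that are taken at $y=y_0$ and do not move $y$. By the hitting time bound, one of them lies in the middle part with probability at least $\frac12\cdot\frac{11}{14}>\frac13$. By the spectral gap, $\E V\le3\ell/\rho+O(1)\le C_2$. So with probability at least $1/4$, one lies in the middle part and $V\le12C_2$.

Given the history of $y$, these steps are independently swaps with probability $1/11$. Thus there is exactly one active swap, and it is in the middle part, with probability at least $\frac1{44}(10/11)^{12C_2}$. The number of moves of $z$ in an outer part is binomial with mean above $21\ln D$. It falls below $10\ln D$ with a probability that tends to 0 as $D$ grows. Taking $g_0$ large proves the claim.

\emph{Each good window contracts.}
Condition on the history of $y$ and on the types of all instructions. The law of $(x,z)$ then evolves by a product of the symmetric stochastic matrices $\Sigma$ and $A$, where $A$ moves $z$ to a random neighbor. Let $\Pi$ replace $z$ by a uniform value. For $i\ge10\ln D$ we have $\|A^i-\Pi\|\le0.95^i\le D^{-1/2}$.

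The matrix $\Pi\Sigma\Pi$ acts on functions of $x$ as $1/D$ times the adjacency matrix of $\Gamma$ with one node deleted, plus a diagonal matrix with entries 0 or $1/D$. A function of mean zero extends by zero to one of mean zero on $\Gamma$. So on such functions $\Pi\Sigma\Pi$ has norm at most $(\alpha+1)/\sqrt D$. A good window acts as $A^i\Sigma A^{i'}$ with $i,i'\ge10\ln D$. On functions of mean zero its norm is at most $(\alpha+3)/\sqrt D$, which is at most $D^{-1/3}$ for large $g_0$. Other windows have norm at most 1.

There are at most $m$ pairs $(x,z)$. After $3\ln m/\ln D$ good windows their conditional law is therefore within $m^{-1/2}$ of uniform. Run $\lceil C\ln m/\ln D\rceil$ windows, with $C=C(\epsilon)$ large. The number of good ones dominates a binomial variable, and by Chebyshev's inequality it is large enough with probability at least $1-\epsilon/8$. The total time is $t=\Theta(\ln m)$, by which time $y$ is also within $o(1)$ of uniform. Thus $Q^t$ is within $\epsilon/4$ of uniform from every start.

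Finally we pass from $Q$ to $P_H$. Every nontrivial eigenvalue of $Q$ satisfies $|\lambda|^t\le\epsilon/2$, so $Q$ has gap at least $1/(2t)$. The gaps of $Q$ and $P_H$ are the infima over $\psi$ of
\[
\frac{{\cal E}(\psi)}{14\min_c\sum(\psi-c)^2}\quad\text{and}\quad\frac{{\cal E}(\psi)}{2\min_c\sum d_H(\psi-c)^2},
\]
so the gap of $P_H$ is no smaller. At a node $u$, the chain $Q$ makes a step of $P_H$ with probability $d_H(u)/7$ and otherwise waits. Its position at time $t$ is thus the position of $P_H$ at a randomized stopping time $\tau\le t$. The uniform distribution is at most $\frac76\pi$, and Lemma \ref{lem:stop} gives $\tmix(\epsilon)\le C'(\epsilon)\ln M$.

Hence $H\in{\cal H}(\Delta,\phi,\epsilon)$ whenever $\Delta\ge7$ and $\phi\le1/(C'h)$. Lemma \ref{lem:sym}, with $U$ the whole of $G$ and $f_0=0$, gives a leak of at least $(f-o(1))D(6\rho+1)=\Omega(g\ln g)$. This proves Theorem \ref{thm}(c). \qed

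In both constructions $S$ has bounded degrees and contains each node of $U$ with the same probability. The expected number of whitelisted spam addresses therefore has the same order as their volume.

\section{How should the lists be used? \label{sec:use}}

The algorithm needs only the headers, a seed, and a bound on the mixing time, so a mail server can run it without involving the user. Boykin and Roychowdhury proposed using automatically generated lists to train content-based filters \cite{br}. Theorem \ref{thm} bounds how far a spammer can poison such a training set. An attack of cost $g$ places $O(g\ln(g+1))$ addresses on the whitelist, however large the network is. The greylist is where a content-based filter is needed, since by part (b) no graph-based method can whitelist more than a fraction $\phi$ as safely in the worst case.

Two cautions apply. First, the guarantees count addresses and links, not messages, so forged sender fields must be dealt with by authentication. Second, the lists refer to the community of the seed. A user with several unconnected circles needs a seed in each, and should blacklist only the addresses that every seed rejects.

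\section{Concluding Remarks}

We have replaced the clustering coefficient by a statistic that a spammer can imitate only at a cost. On fast-mixing networks of bounded degree, the number of spam addresses admitted per attack edge jumps from $O(\ln(g+1))$ to $\Theta(\ln M)$ as the coverage passes a threshold. That threshold is the ratio of the optimal mixing time to the actual one. It was known that fast mixing yields an almost spanning subgraph with expansion of order $1/\tmix$ \cite{ckkkl}. Our results show that a definite part of the network is much better protected than this suggests.

Several questions remain. For fixed $\epsilon$ we locate the threshold only between $(1-\epsilon)\phi$ and $\phi$. The matching bound $\Omega(g\ln g)$ is proved only for $\Delta\ge7$ and $\phi\le\phi_0$. The degree exponents measured in \cite{br} are below 2, where Corollary \ref{cor:tail} does not apply, although Corollary \ref{cor:gap} and the finite bounds of Sections \ref{sec:white}--\ref{sec:grey} allow any degrees. Finally, our constants are large and we have not tested the algorithm on real mailboxes, so we make no claim about the percentage of messages that it would classify there.

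\end{document}
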